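\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathbf Q}
\newcommand{\T}{\mathrm T}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Characteristic equation and bidiagonal matrices]
{Characteristic equation for symplectic groupoid and cyclic bidiagonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Chekhov, Shapiro, and Huang that the roots of the classical and quantum characteristic equations of the $\mathcal A_n$-groupoid are monomials in cluster Casimirs. We show that the matrix $\bA-\lambda\bA^\dagger$ itself is a product of $n$ cyclic bidiagonal matrices, one for each root. The proof needs neither the third transport matrix nor the quantum groupoid condition. It applies to arbitrary representations, and it corrects a power of $q$ in the original formula when the Casimirs act by scalars.
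\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Symplectic groupoid and its characteristic equation}

The objects of Bondal's symplectic groupoid \cite{Bondal} are unipotent upper-triangular $n\times n$ matrices $\bA$. They form a Poisson manifold $\mathcal A_n$ whose Casimirs are the coefficients of $\det(\bA-\lambda\bA^\T)$. Chekhov and Shapiro \cite{ChSh} parameterized $\mathcal A_n$, and its quantization, by setting $\bA=\M_1^\T\M_2$, where $\M_1$ and $\M_2$ are sums over paths in the network dual to the Fock--Goncharov quiver of a triangle \cite{FG}. Chekhov, Shapiro, and Huang \cite[Theorem~4.1]{CSH} then found that the eigenvalues of $\bA\bA^{-\dagger}:=\bA[\bA^\dagger]^{-1}$ are monomials in the Casimirs $C_k$ of the resulting $\mathcal A_n$-quiver. For later work on these Casimirs see \cite{Leaves,BCT,Choi}.

The proof in \cite{CSH} uses a third matrix $\M_3$, defined by a reoriented network, and the quantum groupoid condition $\M_2=\M_3\Omega\M_1$, in which $\Omega$ is an antidiagonal matrix of signed powers of $q$. This condition makes $\bA$ congruent to an antitriangular matrix. It carries the weight of the argument: it asserts that an alternating sum over pairs of paths in two networks cancels down to a sum over single paths, and it is imported from \cite{ChSh}. We know of no other earlier proof.

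\subsection{Factorization in place of the groupoid condition}

Our starting point is a count of steps. A path ending at the $k$th sink of $\M_1$ makes $k-1$ steps, and a path ending at the $k$th sink of $\M_2$ makes $n-k$ steps. Join them by one more step. Then every term of $\M_1^\T\M_2$, and likewise of $\M_2^\T\M_1$, is a walk of exactly $n$ steps. So $\bA-\lambda\bA^\dagger$ is a product of $n$ one-step matrices (Theorem~\ref{th:fact}). Each is cyclic bidiagonal with $\lambda$ in a single corner, and so it contributes a single monomial root (Theorem~\ref{th:main}). The factorization only regroups terms, with no cancellation. The only input from the quiver is a count of arrows between neighboring diagonals (Lemma~\ref{lm:count}), and we take nothing but definitions from \cite{ChSh,CSH}.

One point in the statement needs correction. The eigenvalues in \cite{CSH} have the prefactor $(-1)^{n-1}q^{-n}$. We prove that formula for representations of the whole quantum torus, on which the $\M_i$ act but the $C_k$ are not central. In a representation of the $\mathcal A_n$-quiver with scalar $C_k$, the prefactor must be $(-1)^{n-1}q^{1-n}$, except for the middle eigenvalue when $n$ is odd. The difference is already visible for $n=2$ (Remark~\ref{rm:two}) and disappears at $q=1$. Theorem~\ref{th:main} covers both situations.

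Our tools have precedents. Transport matrices are factored into elementary matrices in \cite{FG,ChSh}, and bidiagonal factors appear in \cite[Appendix~B]{GMN}. Cyclic bidiagonal matrices are, up to normalization, the \emph{whirls} of Lam and Pylyavskyy \cite{LP}; their cluster and quantum aspects are studied in \cite{ILP}. Closest to our picture is Choi's double cover of the $\mathcal A_n$-quiver \cite{Choi}, introduced to construct a Weyl group action. We are not aware of an earlier factorization of $\bA-\lambda\bA^\dagger$ into whirls.

\section{$b_n$-Quiver and paths in the triangle}\label{s:triangle}

\subsection{Notations}

Fix $n\ge2$. We label the vertices of the $b_n$-quiver by pairs $(a,p)$ with $0\le a\le n$ and $1\le p\le n+1-a$, as in Fig.~\ref{fi:quiver}. Here $a$ numbers the diagonals parallel to the right side of the triangle, and $p$ is the position on a diagonal. Each pair with $a+p\le n$ gives a small upright triangle of arrows
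\begin{equation}\label{eq:arrows}
(a,p)\to(a,p+1)\to(a+1,p)\to(a,p).
\end{equation}
Arrows on the sides of the big triangle are dashed, and the others are solid. On the lattice with basis $e_{a,p}$ define a skew form by $\pr{e_\alpha}{e_\beta}=1$ for a solid arrow $\alpha\to\beta$, $\frac12$ for a dashed one, and $0$ for nonadjacent vertices.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=1.15cm,>=stealth]
\foreach \u/\w in {0/1,0/2,0/3,0/4,1/1,1/2,1/3,2/1,2/2,3/1}
  \node (v\u\w) at ({\w-\u},{-\u-\w}) {\small$(\u,\w)$};
\foreach \u/\w in {01/02,02/03,03/04,04/13,13/22,22/31,31/21,21/11,11/01}
  \draw[->,dashed] (v\u)--(v\w);
\foreach \u/\w in {02/11,11/12,12/02,03/12,12/13,13/03,12/21,21/22,22/12}
  \draw[->] (v\u)--(v\w);
\end{tikzpicture}
\caption{\small The $b_3$-quiver.}\label{fi:quiver}
\end{figure}

The quantum torus $\Upsilon$ has the basis of Weyl-ordered monomials $Z_\mu$ over $\mathbb Z[q^{\pm1/2}]$, with $Z_\mu Z_\nu=q^{\pr\mu\nu}Z_{\mu+\nu}$. We call $\mu$ the exponent of $q^{k/2}Z_\mu$. The anti-involution $\star$ fixes all $Z_\mu$ and inverts $q^{1/2}$, and $\dagger$ is $\star$ combined with transposition. Modules are complex vector spaces on which $q^{1/2}$ acts as a nonzero number. Matrix units are denoted by $E_{i,j}$. Put
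\[
x_{a,p}=e_{a,1}+\dots+e_{a,p},\quad t_a=x_{a,n+1-a},\quad s_a=t_a+\dots+t_n,\quad \ell_a=e_{0,1}+\dots+e_{a,1},
\]
and let $X_{a,p}$, $T_a$, $S_a$, $L_a$ be the corresponding monomials $Z_\mu$. Thus $T_a$ is the product along the whole $a$th diagonal.

\subsection{Quantum transition matrices}

The dual network of \cite{ChSh,CSH} has a \emph{white vertex} in each triangle \eqref{eq:arrows}; we give it the label $(a,p)$, so $1\le p\le n-a$. A path from the source $j$ visits white vertices
\[
P=\bigl((0,p_0),(1,p_1),\dots,(b,p_b)\bigr),\qquad p_0=j,\quad p_{a-1}-p_a\in\{0,1\}.
\]
It can leave through the sink $k'$ on the left side from $(k-1,1)$, or through the sink $k''$ on the bottom side from $(n-k,k)$. Its weight is the Weyl-ordered product of the variables on its right. These are the first $p_a$ variables of each diagonal $a\le b$ and, for a bottom sink, all variables of the diagonals $a>b$. With $\mu_P=\sum_{a\le b}x_{a,p_a}$, the definition in \cite{CSH} therefore reads as follows.

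\begin{definition}\label{df:M}
The transition matrices have the entries
\[
(\M_1)_{k,j}=\sum_{P:\,j\leadsto(k-1,1)}Z_{\mu_P},\qquad
(\M_2)_{k,j}=\sum_{P:\,j\leadsto(n-k,k)}Z_{s_{n+1-k}+\mu_P}.
\]
\end{definition}

\begin{lemma}\label{lm:count}
The $T_a$ commute with each other. For $1\le a\le n$ we have
\begin{align}
\pr{x_{a,r}}{x_{a-1,r}}=-\pr{x_{a,r}}{x_{a-1,r+1}}&=\tfrac12&&(1\le r\le n-a),\label{eq:xx}\\
\pr{s_a}{x_{b,p}}&=\tfrac12(\delta_{a,b+1}-\delta_{a,b})&&(1\le p\le n-b).\label{eq:sx}
\end{align}
Consequently, if $P$ ends at a white vertex $(b,p)$, then
\begin{equation}\label{eq:sP}
\pr{s_a}{\mu_P}=\pr{s_a}{\ell_b}=\tfrac12\delta_{a,b+1}.
\end{equation}
\end{lemma}

\begin{proof}
Arrows join only equal or neighboring diagonals. With $m=n+1-a$, those between the diagonals $a-1$ and $a$ form a zigzag
\[
(a-1,m+1)\dashrightarrow(a,m)\to(a-1,m)\to\dots\to(a,1)\dashrightarrow(a-1,1).
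\]
Hence $\pr{x_{a,r}}{x_{a-1,p}}=\min(r,p)-\frac12-\min(r,p-1)$, which is $\frac12$ for $r\ge p$ and $-\frac12$ for $r<p$. The one exception is $\pr{t_a}{t_{a-1}}=0$, where both dashed arrows occur. This gives the commutativity and \eqref{eq:xx}. It also shows that $\pr{t_c}{x_{b,p}}=\frac12$ for $c=b\pm1$ and $p\le n-b$. For $c=b\ge1$ the value is $-1$, from the arrow $(b,p)\to(b,p+1)$. Summing over $c\ge a$ gives \eqref{eq:sx}. Summing \eqref{eq:sx} along a path gives \eqref{eq:sP}, since $\ell_b$ is $\mu_P$ for the path with all $p_a=1$.
\end{proof}

\section{The upper triangular matrix $\bA$ and its pencil}\label{s:A}

We study the matrices
\[
\bA:=\M_1^\T\M_2=\M_1^\dagger\M_2,\qquad \bA^\dagger=\M_2^\dagger\M_1 .
\]

\subsection{$\mathcal A_n$-quiver and its Casimirs}

Let $\Q\subset\Upsilon$ be the subalgebra generated by the $Z_{\pm\mu}$ with $\mu$ in the list
\begin{equation}\label{eq:gens}
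e_{a,p}\quad(2\le p\le n-a),\qquad e_{a,n+1-a}+e_{n-a,1}\quad(1\le a<n),\qquad e_{0,1}+\ell_n .
\end{equation}
The variables of the $\mathcal A_n$-quiver are the interior ones (the first kind, $a\ge1$) and the amalgamated ones (the second kind). The matrix $\bA^\hbar$ of \cite{CSH} is $\bA$ with its diagonal entries specialized to $q^{-1/2}$. This sets the last generator to $1$ and turns the $Z_{e_{0,p}}$, $2\le p\le n$, into inverse square roots of monomials in the quiver variables. The representations of the $\mathcal A_n$-quiver in which $\bA^\hbar$ acts are thus particular $\Q$-modules. We allow all $\Q$-modules and do not need the specialization.

The Casimirs of \cite{ChSh,CSH} are $C_k=T_kT_{n-k}$ for $1\le k<n/2$, and $C_{n/2}=T_{n/2}$ for even $n$. For $1\le i\le n$ put
\begin{equation}\label{eq:Theta}
\Theta_i:=S_iS_{n+1-i}^{-1}=
\begin{cases}
\prod_{k=i}^{[n/2]}C_k,& 2i<n+1,\\
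1,& 2i=n+1,\\
\prod_{k=n+1-i}^{[n/2]}C_k^{-1},& 2i>n+1.
\end{cases}
\end{equation}
We also need, for $1\le a\le n$, the monomials
\[
g_a:=L_{n-a}S_aL_{a-1},\qquad h_a:=g_{n+1-a}^\star=L_{n-a}S_{n+1-a}L_{a-1}.
\]

\begin{lemma}\label{lm:central}
The $g_a$ and $h_a$ are units of $\Q$, and the $\Theta_i$ are central units of $\Q$.
\end{lemma}

\begin{proof}
Let $\gamma_a$ be the exponent of $g_a$. Then $\gamma_n=e_{0,1}+\ell_n$, and $\gamma_a-\gamma_{a+1}=t_a-e_{a,1}+e_{n-a,1}$ is the $a$th vector of the second kind in \eqref{eq:gens} plus vectors of the first kind. So the $\gamma_a$ may replace the last two kinds in that list. The exponent of $\Theta_i$ is $s_i-s_{n+1-i}=\gamma_i-\gamma_{n+1-i}$. By \eqref{eq:sx} it is orthogonal to the vectors $e_{a,p}=x_{a,p}-x_{a,p-1}$ of the first kind. It is orthogonal to $\gamma_a$ because $\pr{s_i}{\gamma_a}=\frac12(\delta_{i,a}+\delta_{n+1-i,a})$ by \eqref{eq:sP}.
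\end{proof}

\subsection{Factorizing $\bA-\lambda\bA^\dagger$}

\begin{theorem}\label{th:fact}
For $1\le a\le n$ let
\[
G_a=q^{-1/2}\diag(I_{n-a},\,g_a,\,I_{a-1})+q^{1/2}\bigl(E_{1,2}+\dots+E_{n-1,n}-\lambda h_aE_{n,1}\bigr).
\]
There are invertible diagonal matrices $D_0,\dots,D_n$ over $\Q$, independent of $\lambda$, such that
\[
\bA-\lambda\bA^\dagger=D_nG_nD_{n-1}\cdots D_1G_1D_0 .
\]
\end{theorem}

\begin{proof}
For $0\le a<n$ let $V_a$ be the $(n-a)\times n$ matrix of normalized path sums
\[
(V_a)_{p,j}=L_a^{-1}\sum_{P:\,j\leadsto(a,p)}Z_{\mu_P}.
\]
A path reaches $(a,p)$ from $(a-1,p)$ or from $(a-1,p+1)$. By \eqref{eq:xx}, this step multiplies $Z_{\mu_P}$ on the left by $q^{-1/2}X_{a,p}$ or by $q^{1/2}X_{a,p}$, respectively. Thus $V_a=B_aV_{a-1}$ with the $(n-a)\times(n+1-a)$ matrix $B_a=Y_aJ_a$, where
\[
Y_a=\diag\bigl(L_a^{-1}X_{a,p}L_{a-1}\bigr)_{p=1}^{n-a},\qquad
J_a=\sum_{p=1}^{n-a}\bigl(q^{-1/2}E_{p,p}+q^{1/2}E_{p,p+1}\bigr).
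\]
Also $V_0=Y_0$ if we put $L_{-1}=1$. The diagonal entries of $Y_a$ have the exponents $e_{a,2}+\dots+e_{a,p}$, so they are units of $\Q$.

Row $n+1-a$ of $\M_1$ is $L_{n-a}$ times the first row of $V_{n-a}$. By \eqref{eq:sP}, the same row of $\M_2$ is $q^{-1/2}S_aL_{a-1}$ times the last row of $V_{a-1}$. Hence $\bA=\sum_aV_{n-a}^\dagger\,q^{-1/2}g_aE_{1,n+1-a}\,V_{a-1}$. Applying $\dagger$ and replacing $a$ by $n+1-a$ gives a similar sum for $\bA^\dagger$, and so
\begin{equation}\label{eq:sum}
\bA-\lambda\bA^\dagger=Y_0^\dagger\Bigl(\sum_{a=1}^nB_1^\dagger\cdots B_{n-a}^\dagger\,\Gamma_a\,B_{a-1}\cdots B_1\Bigr)Y_0,
\end{equation}
where $\Gamma_a=q^{-1/2}g_aE_{1,n+1-a}-\lambda q^{1/2}h_aE_{a,1}$ has size $a\times(n+1-a)$.

By the rule for multiplying block triangular matrices, the sum in \eqref{eq:sum} is the lower left block of $F_n\cdots F_1$, where
\[
F_a=\begin{pmatrix}B_a&0\\ \Gamma_a&B_{n+1-a}^\dagger\end{pmatrix}
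=\begin{pmatrix}Y_a&0\\0&I_a\end{pmatrix}
\begin{pmatrix}J_a&0\\ \Gamma_a&J_{n+1-a}^\dagger\end{pmatrix}
\begin{pmatrix}I_{n+1-a}&0\\0&Y_{n+1-a}^\dagger\end{pmatrix}.
\]
Here the rows of $F_a$ split as $(n-a)+a$ and its columns as $(n+1-a)+(a-1)$; the matrices $B_n$, $Y_n$, $J_n$ have no rows. Since $F_n$ has no upper blocks and $F_1$ has no right blocks, the lower left block is the whole product. Finally, the middle factor of $F_a$ is $G_a$.
\end{proof}

For instance, for $n=4$ the blocks of $G_2$ fit together as
\[
\left(\begin{array}{ccc|c}
q^{-1/2}&q^{1/2}&0&0\\
0&q^{-1/2}&q^{1/2}&0\\ \hline
0&0&q^{-1/2}g_2&q^{1/2}\rule{0pt}{2.6ex}\\
-\lambda q^{1/2}h_2&0&0&q^{-1/2}
\end{array}\right).
\]
Taking $\lambda=0$ in the theorem shows that $\bA$ is upper triangular over $\Q$ with units on the diagonal. Hence $\bA$ and $\bA^\dagger$ are invertible over $\Q$.

\section{Roots of the characteristic equation}\label{s:character}

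With $\Theta_i$ from \eqref{eq:Theta}, the monomials in \cite[Theorem~4.1]{CSH} are $\lambda_i^\circ=(-1)^{n-1}q^{-n}\Theta_i$. By \eqref{eq:sP}, they are conjugate in $\Upsilon$ to
\begin{equation}\label{eq:lambda}
\lambda_i:=L_{i-1}^{-1}\lambda_i^\circ L_{i-1}=
\begin{cases}
(-1)^{n-1}q^{1-n}\,\Theta_i,&2i\ne n+1,\\
q^{-n},&2i=n+1.
\end{cases}
\end{equation}

\begin{theorem}\label{th:main}
Let $W$ be a $\Q$-module. A number $\lambda\in\mathbb C$ is an eigenvalue of $\bA\bA^{-\dagger}$ on $\mathbb C^n\otimes W$ if and only if it is an eigenvalue of one of $\lambda_1,\dots,\lambda_n$ on $W$. Moreover:
\begin{itemize}
\item[(i)] if $W\ne0$ and the $C_k$ act by scalars, the eigenvalues are exactly $\lambda_1,\dots,\lambda_n$;
\item[(ii)] if $W$ is a module over $\Upsilon$, the criterion also holds with $\lambda_i^\circ$ in place of $\lambda_i$;
\item[(iii)] for $q^{1/2}=1$ we have $\det(\bA-\lambda\bA^\T)=\det\bA\cdot\prod_{i=1}^n(1-\lambda/\lambda_i)$.
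\end{itemize}
\end{theorem}

\begin{proof}
We rescale the rows and columns of $G_a$ to bring it to the form
\[
\Delta(z):=I-E_{1,2}-\dots-E_{n-1,n}-zE_{n,1}.
\]
Let $\alpha_1,\dots,\alpha_n$ be the diagonal entries of $G_a$, let $\beta_1,\dots,\beta_{n-1}$ be the superdiagonal ones, and let $\lambda\beta_n$ be the corner entry. Put $d_1=1$ and $d_{p+1}=-\beta_p^{-1}\alpha_pd_p$. Then
\[
G_a\diag(d_1,\dots,d_n)=\diag(\alpha_1d_1,\dots,\alpha_nd_n)\,\Delta(\lambda d_{n+1}^{-1}),
\]
and $d_{n+1}=(-1)^{n-1}q^{-n}h_a^{-1}g_a=L_{a-1}^{-1}\lambda_a^\circ L_{a-1}=\lambda_a$. With new invertible diagonal matrices $D_a$ over $\Q$, Theorem~\ref{th:fact} becomes
\begin{equation}\label{eq:main}
\bA-\lambda\bA^\dagger=D_n\,\Delta(z_n)\,D_{n-1}\cdots D_1\,\Delta(z_1)\,D_0,\qquad z_a=\lambda/\lambda_a .
\end{equation}
The $z_a$ are central, and $\det\Delta(z)=1-z$. This proves (iii).

Since $\bA^\dagger$ is invertible, $\lambda$ is an eigenvalue of $\bA\bA^{-\dagger}$ exactly when \eqref{eq:main} has a nonzero null vector. The null vectors of $\Delta(z_a)$ are the columns $(w,\dots,w)^\T$ with $\lambda_aw=\lambda w$. So it remains to see that the product is injective if and only if every factor is. One direction is clear. For the other, let $a$ be the least index for which $\Delta(z_a)$ has a null vector $\phi\ne0$. The central element $c=\prod_{b<a}(1-z_b)$ is injective on $W$, so $c\phi$ is also a nonzero null vector. By Cramer's rule for each $\Delta(z_b)$, we can solve $D_{a-1}\Delta(z_{a-1})\cdots\Delta(z_1)D_0\psi=c\phi$. This $\psi\neq0$ is a null vector of \eqref{eq:main}.

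Statement (i) is a special case, and (ii) holds because $\lambda_i$ and $\lambda_i^\circ$ are conjugate in $\Upsilon$.
\end{proof}

\begin{remark}\label{rm:two}
In (i), the $\lambda_i$ cannot be replaced by the $\lambda_i^\circ$. The $\mathcal A_2$-quiver has the single variable $C_1$, so we may take $W=\mathbb C$. Definition~\ref{df:M} gives
\[
\bA^\hbar=\begin{pmatrix}q^{-1/2}&C_1^{1/2}+C_1^{-1/2}\\0&q^{-1/2}\end{pmatrix},\qquad
\det\bigl(\bA^\hbar-\lambda[\bA^\hbar]^\dagger\bigr)=q\,(\lambda+q^{-1}C_1)(\lambda+q^{-1}C_1^{-1}).
\]
The roots are $-q^{-1}C_1^{\pm1}$, whereas the $\lambda_i^\circ$ are $-q^{-2}C_1^{\pm1}$. The factor $q$ is lost in \cite{CSH} when $\M_1$ is removed from the equation, because the entries of $\M_1$ lie outside $\Q$ and need not commute with the $C_k$.
\end{remark}

The factorization also yields the periodicity statement \cite[Corollary~4.3]{CSH}, through a Cayley--Hamilton identity that allows coinciding roots.

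\begin{corollary}\label{cor:CH}
We have $\prod_{i=1}^n(\bA\bA^{-\dagger}-\lambda_iI)=0$ over $\Q$. If the $\lambda_i$ act on $W$ by distinct scalars, then $\bA\bA^{-\dagger}$ is diagonalizable. If in addition all $\lambda_i^N$ are equal, then $(\bA\bA^{-\dagger})^N$ is a scalar.
\end{corollary}

\begin{proof}
Put $R=\bA\bA^{-\dagger}$ and $f(\lambda)=\prod_i(1-\lambda/\lambda_i)=\sum_kf_k\lambda^k$. Taking adjugates of the $\Delta(z_a)$ in \eqref{eq:main} gives a matrix polynomial $H=\sum_kH_k\lambda^k$ with $(R-\lambda I)H=f(\lambda)I$. Thus $f_kI=RH_k-H_{k-1}$, and $f(R)=\sum_kR^kf_k$ telescopes to zero. Under the further assumptions $f$ has simple roots and divides $\lambda^N-\lambda_1^N$, respectively.
\end{proof}

\section{Concluding remarks}\label{s:conclusion}

The nonzero entries of $G_a$ form a single cycle of length $2n$, and the root $\lambda_a$ is, up to sign, the alternating product of their coefficients around this cycle. This is why the roots are monomials. The sign $(-1)^{n-1}$ is that of a cyclic permutation, and $q^{-n}$ collects the $n$ ratios $q^{-1/2}/q^{1/2}$.

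The result extends to the nontriangular forms $B^\dagger\bA B$ of \cite[Remark~4.2]{CSH} whenever $B$ and $B^\dagger$ act invertibly on $\mathbb C^n\otimes W$, since this only adds an invertible factor at each end of \eqref{eq:main}. When roots coincide, Corollary~\ref{cor:CH} bounds the sizes of the Jordan blocks of $\bA\bA^{-\dagger}$ but does not determine them.

\end{document}
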